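\documentclass[11pt]{amsart}
\usepackage{amssymb}

\newtheorem{thm}{Theorem}[section]
\newtheorem{prop}[thm]{Proposition}
\newtheorem{lem}[thm]{Lemma}
\theoremstyle{definition}
\newtheorem{dfn}[thm]{Definition}
\theoremstyle{remark}
\newtheorem{rmk}[thm]{Remark}
\numberwithin{equation}{section}

\newcommand{\QQ}{\mathbb{Q}}
\newcommand{\RR}{\mathbb{R}}
\newcommand{\CC}{\mathbb{C}}
\newcommand{\Ad}{\mathbb{A}}
\newcommand{\TT}{\mathbb{T}}
\newcommand{\Qpbar}{\overline{\QQ}_p}
\newcommand{\gp}{\mathfrak{p}}
\newcommand{\gm}{\mathfrak{m}}
\newcommand{\cO}{\mathcal{O}}
\newcommand{\cN}{\mathcal{N}}
\newcommand{\cX}{\mathcal{X}}
\newcommand{\cD}{\mathcal{D}}
\newcommand{\cL}{\mathcal{L}}
\newcommand{\GL}{\mathrm{GL}}
\newcommand{\Sh}{\mathrm{Sh}}
\newcommand{\Fil}{\mathrm{Fil}}
\newcommand{\Dcris}{D_{\mathrm{cris}}}
\newcommand{\et}{\text{\rm\'et}}

\begin{document}

\title{Local indecomposability for Picard modular forms}
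\author{Claude}
\date{Autonomous unpublished manuscript}
\subjclass{Primary 11F80, 11G18; Secondary 14G35, 14F30, 14C22.}

\begin{abstract}
We prove a rank three analogue of the local indecomposability statement asked for by Coleman and Greenberg, for cusp forms of minimal weight on $U(3)$ at inert primes. When the real Hecke field has a single prime above $p$, the ordinary local Galois representation of such a form is always maximally non-split.
\end{abstract}

\maketitle

\section{Introduction}

In \cite[IV, Appendix]{Serre}, Serre showed that the $p$-adic Galois representation of an elliptic curve over a number field splits at an ordinary prime above $p$ only if the curve has complex multiplication. Coleman \cite{Coleman} and Greenberg asked whether the same holds for every $p$-ordinary newform of weight at least two. A splitting corresponds to an overconvergent companion form, so the question is also one about the existence of such forms.

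In weight two, Emerton \cite{Emerton} treated newforms whose representations split at every prime above $p$ of the Hecke field. He explained that a splitting ought to make an algebraic cycle lift from characteristic $p$, and that the $p$-adic variational Hodge conjecture would give the corresponding result in higher weight. Hida \cite{Hida} and Zhao \cite{Zhao} studied abelian varieties with real multiplication and the Hilbert modular forms attached to them. There are also results for ordinary families \cite{GV}, \cite{BGV}, and under conditions on class groups \cite{CWE}. All of these concern two-dimensional representations.

In this article, we consider the three-dimensional representations attached to cusp forms of minimal weight on unitary groups in three variables. To our knowledge, the question was open for such forms apart from symmetric squares. No abelian variety is attached to them in general, so Serre--Tate theory is not available. We follow Emerton's idea of lifting a cycle. It can be carried out unconditionally here because, at an inert prime, the cycle can be taken to be a divisor.

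The argument runs as follows. The representation $r$ is realized in $H^2$ of a compact Picard modular surface. At an inert prime, the crystalline Frobenius of $r(1)$ has eigenvalues $\alpha,1,\alpha^{-1}$. The eigenvalue $1$ is accounted for by a combination $D$ of supersingular curves in the special fibre. This is an instance of the Tate cycles of Tian--Xiao \cite{TX} and Xiao--Zhu \cite{XZ}; see also \cite{LTXZZ}. We give a short proof of the nonvanishing that we need, using the Hodge index theorem. If the middle character of the local representation splits off, then the class of $D$ lies in the first step of the Hodge filtration. A theorem of Berthelot and Ogus then lifts a multiple of $\cO(D)$ to characteristic zero. The class of the lift is fixed by an open subgroup of the \emph{global} Galois group, which is impossible because $r$ is irreducible.

To state the results, let $F$ be a totally real field, $K$ a totally imaginary quadratic extension of $F$, and $c$ the nontrivial automorphism of $K/F$. Let $\Pi$ be a cuspidal automorphic representation of $\GL_3(\Ad_K)$. We say that $\Pi$ has \emph{weight zero} if $\Pi_\infty$ has the infinitesimal character of the trivial representation. If $\Pi$ has weight zero and $\Pi^c\cong\Pi^\vee$, then each isomorphism $\iota\colon\Qpbar\to\CC$ gives a representation
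\[
r_\iota\colon G_K\to\GL_3(\Qpbar)
\]
with Hodge--Tate weights $0,1,2$. Our convention is that the cyclotomic character $\varepsilon$ has weight $-1$. Let $E\subset\CC$ be the Hecke field of $\Pi$, and put $E^+=E\cap\RR$. Each $\iota$ induces a prime of $E^+$ above $p$.

Let $p>2$ be unramified in $K$, let $\gp\mid p$ be a prime of $F$ which is inert in $K$, and let $v$ be the prime of $K$ above $\gp$. Write $I_v\subset G_v\subset G_K$ for an inertia group and a decomposition group at $v$.

\begin{thm}\label{thm:main}
Assume that
\begin{itemize}
\item $\Pi$ has weight zero and $\Pi^c\cong\Pi^\vee$,
\item $\Pi$ is unramified at the places above $p$,
\item the Satake parameters of $\Pi_v$ are not all roots of unity.
\end{itemize}
Then there is a prime $\lambda\mid p$ of $E^+$ such that
\[
r_\iota(1)^{I_v}=0
\]
for every $\iota$ inducing $\lambda$.
\end{thm}

\begin{rmk}
The third assumption cannot be dropped. Let $A/\QQ$ be an elliptic curve without complex multiplication and with $a_p(A)=0$, let $K$ be imaginary quadratic with $p$ inert, and let $\Pi$ be the base change of the symmetric square of $A$. Then $V_pA\otimes\Qpbar$ is a sum of two characters of $G_v$, so $r_\iota(1)=\mathrm{ad}^0(V_pA)\otimes\Qpbar$ has nonzero invariants. If instead $A$ is ordinary at $p$, the theorem recovers Serre's result.
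\end{rmk}

We say that $\Pi$ is \emph{$\iota$-ordinary at $v$} if
\begin{equation}\label{eq:ord}
r_\iota|_{G_v}\cong
\begin{pmatrix}\psi_0&*&*\\0&\psi_1\varepsilon^{-1}&*\\0&0&\psi_2\varepsilon^{-2}\end{pmatrix}
\end{equation}
with each $\psi_i$ unramified. We call this representation \emph{maximally non-split} if the two extensions between adjacent diagonal characters are non-split on $I_v$. It is then indecomposable. Theorem \ref{thm:main} has the following consequence.

\begin{thm}\label{thm:ord}
Let $\Pi$ satisfy the first two assumptions of Theorem \ref{thm:main}.
\begin{enumerate}
\item Suppose that $E^+$ has only one prime above $p$, for instance that $E^+=\QQ$. If $\Pi$ is $\iota$-ordinary at $v$, then $r_\iota|_{G_v}$ is maximally non-split.
\item For any $E^+$, if $\Pi$ is $\iota$-ordinary at $v$ for every $\iota$, then $r_\iota|_{G_v}$ is maximally non-split for some $\iota$.
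\end{enumerate}
\end{thm}

Part (1) settles the question for these forms and primes. When $E^+$ has several primes above $p$, we fall short of a complete answer: we obtain at least one $\lambda$, and not each $\lambda$ separately. This is the restriction in \cite{Emerton} as well, and it arises because a line bundle has rational coefficients. We prove nothing in higher weight or at split primes.

\section{Geometry of Picard Modular Surfaces}\label{sec:geometry}

This section collects the known facts about the reduction of Picard modular surfaces that we will use. Until \S\ref{sec:Q}, we assume that $F\neq\QQ$, so that the surfaces are compact. We put $q=\#\cO_F/\gp$.

\subsection{Hermitian spaces}
Fix embeddings $K\subset\overline{\QQ}\subset\CC$ and $\overline{\QQ}\subset\Qpbar$, the latter inducing $v$ on $K$. Let $V$ be a hermitian space of dimension $3$ over $K$ which has signature $(2,1)$ at the given real place of $F$, has signature $(3,0)$ at the others, and contains a self-dual lattice at each place above $p$. Such a space exists, because the product formula can be met by choosing the determinant at one finite non-split place prime to $p$. Let $V'$ be the totally positive definite space which is isomorphic to $V$ at all finite places except $\gp$.

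Put $G=U(V)$ and $G'=U(V')$, and identify $G(\Ad_F^{\infty,\gp})$ with $G'(\Ad_F^{\infty,\gp})$. Our level subgroups are $U=U_pU^p$, where $U_p$ is the stabilizer of the self-dual lattices. We write $U^\gp$ for the part of $U$ away from $\gp$. The Shimura variety $\Sh_U$ of $G$ is a smooth projective surface over $K$ if $U^p$ is small enough.

\subsection{The supersingular locus}
The group $G'(F_\gp)$ is an unramified unitary group in three variables. Its building is a tree whose vertices have valence $q^3+1$ or $q+1$. Let $\cX$ be the set of vertices of the first kind. It is a single orbit with hyperspecial stabilizer $U'_\gp$. We call two elements of $\cX$ \emph{adjacent} if they are at distance two. By the Cartan decomposition, $G'(F_\gp)$ is transitive on ordered adjacent pairs.

Let $\cN$ be the geometric special fibre of the unitary Rapoport--Zink space of signature $(2,1)$ for $K_v/F_\gp$. It is a formally smooth formal scheme of dimension two with an action of $G'(F_\gp)$. The following is due to Vollaard \cite{Vollaard}; see also \cite{VW}, and \cite[\S 2.7]{LZ} for general $F_\gp$.

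\begin{thm}\label{thm:RZ}
The irreducible components of $\cN_{\rm red}$ are smooth projective curves $C_x$ indexed by $x\in\cX$, and $gC_x=C_{gx}$. For $x\neq y$, the curves $C_x$ and $C_y$ meet if and only if $x$ and $y$ are adjacent.
\end{thm}

In particular, $\cN_{\rm red}$ is connected. We also need integral models and their uniformization.

\begin{thm}\label{thm:model}
There is a finite extension $L/K_v$, with residue field $k$, and a tower of smooth projective $\cO_L$-schemes $S_U$ indexed by the sufficiently small $U^p$. The tower has finite \'etale transition maps and an action of $G(\Ad_F^{\infty,p})$. Compatibly with these structures:
\begin{enumerate}
\item the generic fibre of $S_U$ is $\Sh_U\otimes_KL$;
\item the completion of $S_{U,\bar k}$ along its supersingular locus is
\[
G'(F)\backslash\bigl(\cN\times G(\Ad_F^{\infty,\gp})/U^\gp\bigr).
\]
\end{enumerate}
\end{thm}

The schemes $S_U$ are the fibres of the models of \cite[\S\S 3--4]{RSZ} over an $\cO_L$-point of the auxiliary moduli space of CM abelian varieties. Part (2) is the uniformization theorem of Rapoport and Zink \cite{RZ}, in the form given in \cite[\S 13.1]{LZ}. We are free to enlarge $L$.

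\begin{dfn}
We say that $U$ is \emph{$R$-small} if Theorem \ref{thm:model} applies to it and, for every $g\in G(\Ad_F^{\infty,\gp})$, each nontrivial element of $G'(F)\cap gU^\gp g^{-1}$ moves every vertex of the tree by more than $R$.
\end{dfn}

\begin{lem}\label{lem:small}
For any $R$, every $U^p$ has an open subgroup for which the level is $R$-small.
\end{lem}

\begin{proof}
The group $G'(F)$ has finitely many orbits on pairs $(x,gU^\gp)$, where $x$ is a vertex. Choose representatives. Since $G'(F)$ is discrete in $G'(\Ad_F^\infty)$, for each representative there are only finitely many $\gamma\in G'(F)\cap gU^\gp g^{-1}$ which move $x$ by at most $R$. Take a sufficiently small open normal subgroup of $U^p$ which contains none of the nontrivial elements $g^{-1}\gamma g$. By normality, the required condition then holds for all pairs.
\end{proof}

\section{Galois Representations}

From now on, $\Pi$ satisfies the first two assumptions of Theorem \ref{thm:main}.

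\subsection{The representations $r_\iota$}
At a place $w$ where $\Pi$ is unramified, let $P_w$ be the monic cubic polynomial whose roots are $Nw$ times the Satake parameters of $\Pi_w$. The number field $E$ is generated by the coefficients of the $P_w$. As $\Pi$ is unitary and conjugate self-dual, we have $\overline{P_w}=P_{cw}$. Hence $E$ is stable under complex conjugation.

The central character of $\Pi$ is trivial on norms from $K$ and at infinity, so it is trivial on $\Ad_F^\times$. The Satake parameters of $\Pi_v$ are therefore stable under inversion and have product $1$. We write them as $\alpha,1,\alpha^{-1}$.

\begin{thm}\label{thm:galois}
The representation $r_\iota$ has the following properties.
\begin{enumerate}
\item For almost all $w$, a geometric Frobenius at $w$ has characteristic polynomial $\iota^{-1}P_w$.
\item $r_\iota^c\cong r_\iota^\vee(-2)$.
\item $r_\iota|_{G_v}$ is crystalline, with Hodge--Tate weights $0,1,2$ at each embedding of $K_v$.
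\item The linearized Frobenius on $\Dcris(r_\iota(1)|_{G_v})$ has eigenvalues $\iota^{-1}\alpha$, $1$, $\iota^{-1}\alpha^{-1}$, and $|\alpha|=1$.
\item $r_\iota$ is irreducible.
\end{enumerate}
\end{thm}

For (1)--(4), see \cite[Theorem 2.1.1]{BLGGT}. Part (5) is due to Blasius and Rogawski \cite[Theorem 2.2.1]{BR}.

\begin{lem}\label{lem:invariants}
Let $W=r_\iota(1)|_{G_v}$.
\begin{enumerate}
\item We have $W^{I_v}\neq0$ if and only if $r^c_\iota(1)^{I_v}\neq0$, and if and only if the coinvariants $W_{I_v}$ are nonzero.
\item If $W^{I_v}\neq 0$, then both $r_\iota(1)$ and $r^c_\iota(1)$ contain a line on which $G_v$ acts by a character of order at most two.
\item Whether $W^{I_v}$ vanishes depends only on the prime of $E^+$ induced by $\iota$.
\end{enumerate}
\end{lem}

\begin{proof}
As $\gp$ is inert, the decomposition group of $G_F$ at $\gp$ contains an element $s\notin G_K$. Conjugation by $s$ preserves $G_v$ and $I_v$, and fixes every unramified character of $G_v$. We have
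\[
W^s\cong r_\iota^c(1)|_{G_v}\cong W^\vee .
\]
The representations $W$ and $W^s$ have the same $I_v$-invariants, and $(W^\vee)^{I_v}$ is dual to $W_{I_v}$. This proves (1).

If $W^{I_v}\neq0$, then $W$ contains an unramified character $\chi$. So does $W^s\cong W^\vee$, and hence $\chi^{-1}$ is a quotient of $W$. The Hodge--Tate weight $0$ occurs in $W$ with multiplicity one, so $W$ has at most one unramified Jordan--H\"older factor. Thus $\chi=\chi^{-1}$, which proves (2).

Suppose that $\iota$ and $\iota'$ induce the same prime of $E^+$. Then there is $\sigma\in\mathrm{Gal}(\Qpbar/\QQ_p)$ such that, on $E$, the map $\iota'^{-1}$ equals either $\sigma\iota^{-1}$ or its composite with complex conjugation. By the Chebotarev density theorem, $r_{\iota'}$ is isomorphic to $\sigma\circ r_\iota$ or to $\sigma\circ r_\iota^c$. Now (3) follows from (1).
\end{proof}

\subsection{Cohomology}\label{sec:cohomology}
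By Rogawski's classification \cite[Chapters 13--14]{Rogawski}, $\Pi$ is the base change of an automorphic representation $\pi'$ of $G'(\Ad_F)$; see also \cite[\S 5]{Labesse}. We can take $\pi'$ to be trivial at infinity and unramified at the places above $p$.

Using Lemma \ref{lem:small}, fix an $8$-small level $U$ such that $\pi'$ has a nonzero vector fixed by $U'=U'_\gp U^\gp$. Put $S=S_U$. Let $\TT$ be the spherical Hecke algebra of $G$ over $\QQ$, away from a finite set of places containing those above $p$ and those where $K/F$ or $U$ is ramified. Let $\theta\colon\TT\to\CC$ be the system of eigenvalues of $\pi'$.

\begin{thm}\label{thm:cohomology}
For each $\iota$, there is an open subgroup of $G_K$ on which the $\iota^{-1}\theta$-eigenspace of $H^2_\et(\Sh_{U,\overline{\QQ}},\Qpbar)$ is a direct sum of copies of $r_\iota$ or $r_\iota^c$.
\end{thm}

Indeed, by Matsushima's formula the eigenspace is a sum of terms $H(\pi^\infty)\otimes(\pi^\infty)^U$, where $\pi$ has cuspidal base change $\Pi$. The Galois representation $H(\pi^\infty)$ is three-dimensional. It is computed in \cite{BR} for unitary similitude groups, and the statement for $G$ is \cite[Proposition 3.2.11]{LTXZZ}. Whether $r_\iota$ or $r_\iota^c$ occurs is a matter of normalization, and it will make no difference.

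\section{Supersingular Divisors}

In this section, we construct a divisor on the special fibre which belongs to $\Pi$ and has nonzero self-intersection.

\subsection{The intersection pairing}
Let $T$ be the operator on functions on $\cX$ which sums over adjacent elements. Fix $x_0\in\cX$. If $x$ is at distance $2n>0$ from $x_0$, then the elements adjacent to $x$ are as follows: one at distance $2n-2$, then $q-1$ at distance $2n$, and $q^4$ at distance $2n+2$. The same count applies to horocycles. It shows that $T$ acts on the spherical vector of $\pi'_\gp$ by
\begin{equation}\label{eq:satake}
t=q^2(\alpha+\alpha^{-1})+q-1 .
\end{equation}

Each $C_x$ is a Cartier divisor on $\cN$. By Theorem \ref{thm:RZ} and the transitivity of $G'(F_\gp)$, there are integers $m\geq1$ and $d$ such that
\[
\deg\bigl(\cO(C_y)|_{C_x}\bigr)=
\begin{cases}
-d& x=y,\\
m& x\text{ and }y\text{ adjacent},\\
0&\text{otherwise}.
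\end{cases}
\]

At any $8$-small level, Theorem \ref{thm:model} identifies the set of irreducible components $C_z$ of the supersingular locus with
\[
Z=G'(F)\backslash G'(\Ad_F^\infty)/U'.
\]
For a function $f$ on $Z$, put $D_f=\sum_{z\in Z}f(z)C_z$. The uniformization map is a local isomorphism. By smallness, it is injective on the union of $C_x$ and the curves which meet it. Therefore
\begin{equation}\label{eq:pairing}
D_f\cdot D_{f'}=\sum_{z\in Z}\bigl((mT-d)f\bigr)(z)\,f'(z).
\end{equation}

\begin{lem}\label{lem:index}
We have $d\geq m(2q^2+q-1)$.
\end{lem}

\begin{proof}
Let $\xi_N$ be the function on $\cX$ which equals $q^{-2n}$ at distance $2n$ from $x_0$ for $0\leq n\leq N$, and vanishes elsewhere. Each sphere with $1\leq n\leq N$ has $(q^4+q)q^{4n-4}$ elements, so it contributes $1+q^{-3}$ to $\|\xi_N\|^2$. On the spheres with $1\leq n<N$, the count above gives
\[
T\xi_N=(2q^2+q-1)\xi_N .
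\]
Hence $\langle T\xi_N,\xi_N\rangle/\|\xi_N\|^2$ tends to $2q^2+q-1$ as $N\to\infty$.

Suppose that the lemma is false. Then $\xi=\xi_N$ satisfies $\langle(mT-d)\xi,\xi\rangle>0$ for large $N$. Let $\xi'$ be a translate of $\xi$ whose support is at distance more than two from that of $\xi$. Choose an auxiliary $R$-small level, where $R$ exceeds the diameter of the union of the two supports by at least $8$. Map $\cX$ to the set of components at this level by $x\mapsto(x,1)$. On the union of the supports, this map is injective and creates no new adjacencies.

The resulting divisors satisfy
\[
D_\xi^2=D_{\xi'}^2>0,\qquad D_\xi\cdot D_{\xi'}=0 .
\]
They lie on the same connected component of the surface, because $\cN_{\rm red}$ is connected. This contradicts the Hodge index theorem.
\end{proof}

\begin{rmk}
The exact intersection matrix is computed in \cite{XZ} and \cite{LTXZZ}. The inequality is enough for us.
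\end{rmk}

\subsection{The divisor attached to $\Pi$}
We return to the level fixed in \S\ref{sec:cohomology}. Let $\cD$ be the space of $\QQ$-divisors on $S_{\bar k}$ supported on the supersingular locus. The algebra $\TT$ acts on divisors and on cohomology by pullback and pushforward along finite \'etale maps, compatibly with cycle classes. Under $f\mapsto D_f$, its action on $\cD$ is the usual action on functions on $Z$.

Put $\gm=\ker\theta$. Since $\theta$ occurs in $\cD\otimes\CC$, the quotient $\TT/\gm$ is a number field.

\begin{prop}\label{prop:divisor}
If $\alpha\neq1$, there is a divisor $D\in\cD$ with integer coefficients such that $\gm D=0$ and $D^2\neq0$.
\end{prop}

\begin{proof}
A nonzero $U'$-fixed vector of $\pi'$ is a function $f\colon Z\to\CC$ which is killed by $\gm$ and satisfies $Tf=tf$. As $|\alpha|=1$ and $\alpha\neq1$, equation \eqref{eq:satake} gives $t<2q^2+q-1$. By \eqref{eq:pairing} and Lemma \ref{lem:index},
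\[
D_f\cdot D_{\bar f}=(mt-d)\sum_{z\in Z}|f(z)|^2<0 .
\]
Both $D_f$ and $D_{\bar f}$ lie in $\cD[\gm]\otimes\CC$. So the intersection form on $\cD[\gm]$ is not identically zero, and some element has nonzero square. We clear its denominators.
\end{proof}

\section{Lifting to Characteristic Zero}

Let $X$ be a smooth projective scheme over $\cO_L$. Write $\#k=p^a$ and $L_0=W(k)[1/p]$, and put
\[
H=H^2_\et(X_{\overline L},\QQ_p(1)).
\]
The crystalline comparison theorem \cite{Tsuji} identifies $\Dcris(H)$ with $H^2_{\rm cris}(X_k/W(k))[1/p]$, compatibly with correspondences. Under this identification, $\varphi$ is the crystalline Frobenius divided by $p$, and $\Fil^0(L\otimes_{L_0}\Dcris(H))$ is $\Fil^1H^2_{\rm dR}(X_L)$. We use the following result \cite[Theorem 3.8]{BO}.

\begin{thm}[Berthelot--Ogus]\label{thm:BO}
If the crystalline Chern class of a line bundle on $X_k$ lies in $\Fil^1H^2_{\rm dR}(X_L)$, then a positive power of the line bundle lifts to the formal completion of $X$.
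\end{thm}

By Grothendieck's existence theorem, such a lift comes from a line bundle on $X$.

\begin{prop}\label{prop:lift}
Let $M\subset H$ be a subrepresentation such that
\[
\dim_{\QQ_p}M^{G_L}\ \geq\ \dim_{L_0}\Dcris(M)^{\varphi^a=1}.
\]
Let $D$ be a divisor on $X_k$ whose crystalline class lies in $\Dcris(M)$. Then $\cO(nD)$ lifts to $X$ for some $n\geq1$.
\end{prop}

\begin{proof}
We have
\[
L_0\otimes_{\QQ_p}M^{G_L}=\Dcris(M^{G_L})\subset\Dcris(M)^{\varphi^a=1},
\]
and the assumption makes this inclusion an equality. The class of $D$ is fixed by $\varphi$, so it lies in $\Dcris(M^{G_L})$. As $M^{G_L}$ is a trivial representation, this space is contained in $\Fil^0$. Theorem \ref{thm:BO} therefore applies.
\end{proof}

\section{The Main Result}

\subsection{Vanishing of inertia invariants}
We prove Theorem \ref{thm:main} when $F\neq\QQ$. By Lemma \ref{lem:invariants}(3), it is enough to find one $\iota$ with $r_\iota(1)^{I_v}=0$. Suppose, for a contradiction, that
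\begin{equation}\label{eq:assumption}
r_\iota(1)^{I_v}\neq0\quad\text{for every }\iota .
\end{equation}

Let $M$ be the subspace of $H=H^2_\et(\Sh_{U,\overline{\QQ}},\QQ_p(1))$ killed by $\gm$. It is stable under $G_K$, and
\[
M\otimes_{\QQ_p}\Qpbar=\bigoplus_jM_j ,
\]
where $j$ runs over the embeddings $\TT/\gm\to\Qpbar$. For each $j$, choose $\iota_j$ with $\iota_j\circ j=\theta$. By Theorem \ref{thm:cohomology}, there is an open subgroup $G_0\subset G_K$ on which each $M_j$ is a direct sum of $n_j\geq0$ representations of the form $r_{\iota_j}(1)$ or $r_{\iota_j}^c(1)$.

Let $D$ be the divisor of Proposition \ref{prop:divisor}. Enlarge $L$ so that
\begin{itemize}
\item $G_L\subset G_0$,
\item $D$ is defined over $k$,
\item $G_L$ fixes a nonzero vector in each $r_{\iota_j}(1)$ and each $r_{\iota_j}^c(1)$.
\end{itemize}
The last condition can be met by \eqref{eq:assumption} and Lemma \ref{lem:invariants}(2).

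\begin{lem}\label{lem:lifts}
For some $n\geq1$, the line bundle $\cO(nD)$ lifts to a line bundle $\cL$ on $S$.
\end{lem}

\begin{proof}
The class of $D$ is killed by $\gm$, so it lies in $\Dcris(H)[\gm]=\Dcris(M)$. By the choice of $L$,
\[
\dim_{\QQ_p}M^{G_L}\geq\sum_jn_j .
\]
Let $b$ be the residue degree of $L/K_v$. By Theorem \ref{thm:galois}(2) and (4), the eigenvalues of $\varphi^a$ on $\Dcris(M_j)$ are $\iota_j^{-1}\alpha^b$, $1$ and $\iota_j^{-1}\alpha^{-b}$, each occurring $n_j$ times. Since $\alpha$ is not a root of unity, $\alpha^b\neq1$. Hence
\[
\dim_{L_0}\Dcris(M)^{\varphi^a=1}\leq\sum_jn_j ,
\]
and Proposition \ref{prop:lift} gives the lift.
\end{proof}

\begin{lem}\label{lem:global}
The Chern class of the generic fibre of $\cL$ is a nonzero element of $M$, and it is fixed by an open subgroup of $G_K$.
\end{lem}

\begin{proof}
Intersection numbers are preserved by specialization. So $\cL^2=n^2D^2\neq0$, and the class is nonzero.

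Let $h\in\gm$ be an integral combination of double cosets; such elements span $\gm$. Using pullbacks and norms along finite \'etale maps, we form the line bundle $h\cL$ on $S$. Its special fibre is $\cO(n\,hD)$, which is trivial. Every curve on the geometric generic fibre specializes, so $h\cL$ has degree zero on it. A numerically trivial line bundle has zero class in $H$. Thus $h\,c_1(\cL)=0$, and $c_1(\cL)\in M$.

Finally, the N\'eron--Severi groups of $\Sh_{U,\overline{\QQ}}$ and $\Sh_{U,\overline L}$ coincide. So $c_1(\cL)$ is the class of a divisor defined over a number field.
\end{proof}

By Lemma \ref{lem:global}, some $M_j$ contains a nonzero vector with open stabilizer. Hence so does a representation $\rho$ of the form $r_{\iota_j}(1)$ or $r^c_{\iota_j}(1)$. The vectors of $\rho$ with open stabilizer form a $G_K$-subrepresentation. By Theorem \ref{thm:galois}(5), it is all of $\rho$, so $\rho$ has finite image. But $\rho$ has Hodge--Tate weights $-1,0,1$. This contradiction proves Theorem \ref{thm:main} for $F\neq\QQ$. \qed

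\subsection{The ordinary case}
We deduce Theorem \ref{thm:ord} from Theorem \ref{thm:main}. The deduction is valid for any $F$.

If $\Pi$ is $\iota$-ordinary at $v$, then $r_\iota(1)|_{G_v}$ contains the character $\psi_0\varepsilon$, whose crystalline Frobenius eigenvalue is not a unit. So $\alpha$ is not a root of unity, and Theorem \ref{thm:main} applies. In case (1), it gives $r_\iota(1)^{I_v}=0$ for the given $\iota$. In case (2), it gives the same for some $\iota$, at which $\Pi$ is ordinary by assumption.

Consider \eqref{eq:ord} for this $\iota$. If the extension of $\psi_1\varepsilon^{-1}$ by $\psi_0$ were split on $I_v$, then $r_\iota(1)$ would have nonzero $I_v$-invariants. If the extension of $\psi_2\varepsilon^{-2}$ by $\psi_1\varepsilon^{-1}$ were split on $I_v$, then $r_\iota(1)$ would have nonzero $I_v$-coinvariants. By Lemma \ref{lem:invariants}(1), neither can happen. So the representation is maximally non-split.

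The three diagonal characters are distinct on $I_v$. A nontrivial direct sum decomposition would therefore place two adjacent characters in different summands, and would split the extension between them. Hence $r_\iota|_{I_v}$ is indecomposable. \qed

\section{The imaginary quadratic case}\label{sec:Q}

It remains to prove Theorem \ref{thm:main} when $F=\QQ$. Choose a real quadratic field $F_1$ in which $p$ splits, and put $K_1=KF_1$. Then $p$ is unramified in $K_1$, and each prime of $F_1$ above $p$ is inert in $K_1$.

Let $\Pi_1$ be the base change of $\Pi$ to $K_1$ \cite{AC}. It is cuspidal, since a comparison of central characters shows that $\Pi$ is not isomorphic to a nontrivial quadratic twist of itself. It is also conjugate self-dual, of weight zero, and unramified above $p$.

A prime $v_1\mid v$ of $K_1$ has the same completion as $v$. So $\Pi_{1,v_1}$ has the same Satake parameters as $\Pi_v$, and the Galois representations of $\Pi_1$ at $v_1$ are those of $\Pi$ at $v$. The case already proved, applied to $\Pi_1$, gives an $\iota$ with $r_\iota(1)^{I_v}=0$. Lemma \ref{lem:invariants}(3), whose proof does not use $F\neq\QQ$, completes the proof. \qed

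\end{document}
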